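\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hb}{\tilde{\hbar}}

\begin{document}

\title{The Fastest Contraction Rate Fixes the Quantum Lifetime of Mirror Embeddings of Nonreciprocal Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonreciprocal flow of \(n\) angles can be realized on an invariant ``mirror'' manifold of a Hamiltonian system, but quantum fluctuations drive states off that manifold. The existing bound on the escape time assumes linearized fluctuations and depends on the total volume contraction. We determine the escape time to leading order for the exact nonlinear quantum evolution, optimized over all states. It is set by the single fastest contraction rate \(\kappa\). For position width \(\sigma\) and mirror tolerance \(\epsilon\) that shrink as powers of \(\hbar\), the Hilbert-space dimension
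\(
\ln\cD\simeq n\kappa t+n\ln[\pi/(\sigma\epsilon)]
\)
is both necessary and sufficient to reach time \(t\). This holds along every nonchaotic Lyapunov-regular trajectory, and along chaotic ones in an explicit range of widths. The required growth rate of \(\ln\cD\) is twice the earlier bound on even rings and exceeds it by a factor of order \(n\) on stars. The same rate governs survival in a monitored tube of fixed size around a stable locked state. Without monitoring, a fixed bound on the mirror variance imposes no lifetime: we construct states that obey it forever.
\end{abstract}

\maketitle

\textit{Introduction.---}
Effective forces that break action--reaction symmetry govern flocks, active colloids, and robotic materials, and they support ordered phases that equilibrium forbids \cite{Ivlev2015,Fruchart2021,Loos2023}. Such forces have no energy function. Shi \emph{et al.} nevertheless gave them a Hamiltonian \cite{Shi2026}. As in Bateman's treatment of the damped oscillator \cite{Bateman1931}, every variable receives a partner, and the original flow reappears on an invariant mirror manifold of the doubled system.

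Sarmah and Podila asked how much of this construction survives canonical quantization \cite{Sarmah2026}. They showed that the exact mirror constraint leaves a single state. For a packet of position width \(\sigma\) whose distance from the mirror stays below \(\epsilon\), they derived
\begin{equation}
 \ln\cD\ge\Xi(t)+n\ln\frac{\pi}{\sigma\epsilon},\qquad \Xi=-\ln|\det M_t|,
 \label{eq:old}
\end{equation}
where \(\cD\) is the Hilbert-space dimension and \(M_t\) is the tangent map of the target flow. To our knowledge this is the best available bound. It leaves open whether a bound holds beyond linearized fluctuations, whether volume contraction is the right measure of cost, and whether any state attains the limit.

These questions belong to the study of logarithmic Ehrenfest times \cite{Berman1978}, where two kinds of results are known. The first follows particular packets or observables. It controls coherent states up to times of at most about \(|\ln\hbar|/2\) divided by the largest exponent \cite{Combescure1997,Hagedorn2000,Bouzouina2002,DeBievre2003,Schubert2012}, most recently near normally hyperbolic sets \cite{Taboada2026}. Related error estimates exist for Koopman--von Neumann encodings \cite{Joseph2020,Fredon2026}. Such results do not exclude a better choice of state. The second kind, the hyperbolic dispersion estimates \cite{Anantharaman2007,Nonnenmacher2009,Nonnenmacher2015}, covers all states. Like Eq.~\eqref{eq:old}, however, these estimates involve a Jacobian determinant, and so they take effect at a time set by an average exponent.

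Here we close the gap between the two for mirror embeddings. We prove matching upper and lower bounds on the lifetime under the exact finite-dimensional Weyl evolution. They replace \(\Xi(t)\) by \(n\kappa t\), with \(\kappa\) the fastest contraction rate, and turn the inequality into an asymptotic equality. We then treat fixed resolution, where the answer depends on whether the constraint is monitored. Complete proofs are in the Supplemental Material.

\textit{Mirror embedding and its lifetime.---}
A mirror embedding of \(\dot{\bm Q}=\bm F(\bm Q)\) is a smooth real function \(H\) on the torus \(\mathbb T^{2n}\) with
\begin{equation}
 H(\bm Q,0)=0,\qquad \partial_{\bm P}H(\bm Q,0)=\bm F(\bm Q).
 \label{eq:mirror}
\end{equation}
The mirror manifold is \(\bm P=0\). The XY construction of Ref.~\cite{Shi2026} takes the form \cite{Sarmah2026}
\begin{equation}
 H=\sum_{i,j}J_{ij}[\cos(Q_i-Q_j+P_i)-\cos(Q_i-Q_j)],
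 \label{eq:XY}
\end{equation}
but only Eq.~\eqref{eq:mirror} is needed below. Torus quantization \cite{Hannay1980,Bouzouina1996} has \(\hbar=2\pi/N\), \(\cD=N^n\), and unitaries \(U_i=\e^{\ii\hat Q_i}\), \(V_i=\e^{\ii\hat P_i}\). The Weyl rule
\begin{equation}
 \Op[\e^{\ii(\bm a\cdot\bm Q+\bm b\cdot\bm P)}]
 =\e^{\ii\hbar\,\bm a\cdot\bm b/2}\prod_iU_i^{a_i}V_i^{b_i}
\end{equation}
defines \(\hat H=\Op H\), and \(\psi(t)=\e^{-\ii\hat Ht/\hbar}\psi(0)\).

Fix a target trajectory \(\bm Q(t)\) with Lyapunov exponents \(\lambda_1\ge\dots\ge\lambda_n\), and set
\begin{equation}
 \kappa=-\lambda_n,\qquad \lambda=\max(\lambda_1,0).
\end{equation}
The trajectory is \emph{regular} if \(t^{-1}\ln|\det M_t|\to\sum_i\lambda_i\). Every trajectory attracted to a hyperbolic fixed point or limit cycle is regular \cite{Hartman1964}. So is almost every trajectory of any invariant probability measure \cite{Oseledets1968,Barreira2002}. We call a trajectory nonchaotic if \(\lambda=0\).

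Distances from the trajectory and from the mirror are measured by
\begin{align}
 \Delta_Q(t)^2&=\sum_i\|(U_i-\e^{\ii Q_i(t)})\psi(t)\|^2,\nonumber\\
 \Delta_P(t)^2&=\sum_i\|(V_i-1)\psi(t)\|^2 .
\end{align}
Up to constant factors these are mean-square angular distances. The \emph{mirror lifetime} \(t_*\) is the supremum of all \(T\) for which some pure or mixed state has
\begin{equation}
 \Delta_Q(0)\le\sigma,\qquad \Delta_P(t)\le\epsilon\quad(0\le t\le T).
 \label{eq:life}
\end{equation}

\textit{Sharp lifetime theorem.---}
An elementary argument suggests the answer. In the linearized theory the covariance of \(\bm P\) obeys \(\Gamma_P(t)=M_t^{-T}\Gamma_P(0)M_t^{-1}\) \cite{Sarmah2026}. The uncertainty relation holds along each direction separately, so \(\Gamma_Q(0)\preceq\sigma^2I\) gives \(\Gamma_P(0)\succeq(\hbar/2\sigma)^2I\). Then \(\Gamma_P(t)\preceq\epsilon^2I\) requires
\begin{equation}
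 \ln\cD\ge n\ln\|M_t^{-1}\|+n\ln\frac{\pi}{\sigma\epsilon}.
 \label{eq:linear}
\end{equation}
This has the same hypotheses as Eq.~\eqref{eq:old}. It is strictly stronger unless all singular values of \(M_t\) coincide.

Equation~\eqref{eq:linear} does not carry over to the exact dynamics by treating the nonlinearity as small. The fast momentum starts at size \(\hbar/\sigma\), whereas the slow momenta drive it through quadratic terms that can be far larger. A suitably correlated state might use those terms to postpone its escape. Our main result shows that it gains nothing at leading order.

\emph{Theorem 1.} Let the trajectory be regular with \(\kappa>0\). Let \(\sigma=N^{-\alpha}\) and \(\epsilon=N^{-\gamma}\) with \(\alpha,\gamma>0\) and \(\alpha+\gamma<1\). If
\begin{equation}
 \lambda\,(1-\alpha-\gamma)<\kappa\min(\alpha,\gamma),
 \label{eq:cond}
\end{equation}
then, as \(N\to\infty\),
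\begin{equation}
 t_*=\frac{1-\alpha-\gamma+o(1)}{\kappa}\,\ln N .
 \label{eq:main}
\end{equation}
A smooth real packet of width \(\sigma\) attains this time and keeps \(\Delta_Q(t)\to0\) while doing so. If Eq.~\eqref{eq:cond} fails, the upper bound in Eq.~\eqref{eq:main} still holds among states with \(\Delta_Q(t)\le N^{-c}\) on \([0,T]\), for any fixed \(c>0\).

Condition~\eqref{eq:cond} is automatic for nonchaotic trajectories. For chaotic ones it holds, for example, when \(\alpha=\gamma\) is close enough to \(1/2\). Under this condition nothing is assumed about the tails of the state or its position at later times. In terms of the dimension, Eq.~\eqref{eq:main} reads
\begin{equation}
 \ln\cD=n\kappa t_*+n\ln\frac{\pi}{\sigma\epsilon}+o(\ln N).
 \label{eq:D}
\end{equation}
Since \(\Xi(t)/t\to-\sum_i\lambda_i\), the growth rate exceeds that of Eq.~\eqref{eq:old} by \(\sum_i(\lambda_i-\lambda_n)\). In particular, a volume-preserving flow with \(\kappa>0\) has a logarithmic lifetime under Eq.~\eqref{eq:cond}, although \(\Xi\) vanishes.

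The upper bound rests on one observable. If \(\bm e\) is the fastest contracting direction, then \(\bm P\cdot M_t\bm e\) is conserved by the linearized flow. We extend it to a polynomial \(u_t\) that the nonlinear flow conserves to any prescribed order. All coefficients of \(u_t\) can be kept of size \(\e^{-\kappa t}N^{o(1)}\), with no nonresonance condition. A state that is within \(\epsilon\) of the mirror at time \(T\) must therefore have had \(|u_0|\) no larger than about \(\epsilon\e^{-\kappa T}\). But \(u_0\) is conjugate to a coordinate that was known to within \(\sigma\), and a commutator estimate forces \(\sigma\epsilon\e^{-\kappa T}\ge\hbar N^{-o(1)}\). For the lower bound we enclose the packet in a moving box whose momentum side grows at a rate just above \(\kappa\). The probability of leaving the box is smaller than any power of \(1/N\).

\textit{Fixed resolution.---}
Theorem 1 allows \(\sigma\) and \(\epsilon\) to shrink with arbitrarily small exponents. To hold the resolution strictly fixed, consider a \emph{stable locked state}. By this we mean one of two things. The first is a fixed point at which \(D\bm F\) has all eigenvalues in the open left half plane. The second, for \(H\) invariant under a common rotation of all \(Q_i\), is a solution \(\bm Q_*+\Omega t(1,\dots,1)\) at which \(D\bm F\) has a simple zero eigenvalue and all others in the open left half plane. This includes the stable aligned and rigidly rotating states of Eq.~\eqref{eq:XY}. In both cases \(-\kappa\) is the smallest real part of an eigenvalue.

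Let \(\mathcal A\) be the corresponding point or circle on the mirror. Take a smooth, \(N\)-independent function \(0\le\chi\le1\) equal to one near \(\mathcal A\), rotation invariant in the second case. Up to \(O(\hbar)\), \(X=\Op\chi\) is the measurement operator for finding the system in the tube. With \(\cU=\e^{-\ii\hat H/\hbar}\), the largest probability with which any state passes \(T\) successive tests is
\begin{equation}
 S_N(T)=\|(X\cU)^T\|^2 .
\end{equation}

\emph{Theorem 2.} For every \(\delta>0\) there is an \(N\)-independent neighborhood of \(\mathcal A\) such that, for every \(\chi\) supported in it,
\begin{equation}
 \lim_{N\to\infty}S_N(\lfloor\tau\ln N\rfloor)=
 \begin{cases}1,&\kappa\tau<1,\\0,&\kappa\tau>1+\delta.\end{cases}
 \label{eq:monitored}
\end{equation}
In the second case every unmonitored state satisfies \(\sum_{j=1}^{T}\langle1-X\rangle_{\psi(j)}\ge1-o(1)\), with \(T=\lfloor\tau\ln N\rfloor\).

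The last statement bounds the accumulated weight outside the tube. That weight may be spread over a time of order \(\ln N\), and then the instantaneous variance need never be large. This happens already for the one-way bond
\begin{equation}
 H=J[\cos(q+p)-\cos q],\qquad J>0,
 \label{eq:bond}
\end{equation}
along its stable trajectory \(q=0\), where \(\Xi(t)=Jt\).

\emph{Theorem 3.} For every \(0<\alpha<1/2\) there is a constant \(C\) such that, for all large \(N\), some state of the Weyl-quantized bond has
\begin{equation}
 \Delta_Q(0)\le N^{-\alpha},\qquad
 \sup_{t\in\mathbb R}\Delta_P(t)\le\frac{C}{\sqrt{\ln N}} .
 \label{eq:forever}
\end{equation}

Hence \(t_*=\infty\) at fixed \(\sigma\) and \(\epsilon\) once \(N\) is large. The state is spread evenly over a logarithmic range of momentum scales, so only a fraction \(O(1/\ln N)\) of it is far from the mirror at any time. Logarithmic concentration of this kind is known for eigenfunctions and quasimodes at hyperbolic orbits \cite{ColinDeVerdiere1994,Burq2004,Eswarathasan2017}. Theorem 3 does not contradict Ref.~\cite{Sarmah2026}, which assumes that the linearization remains controlled. It shows that this assumption cannot be replaced by a fixed bound on the mirror variance, and that Theorem 1 cannot be extended to \(\gamma=0\).

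\begin{table}[t]
\caption{Growth of \(\ln\cD\) per unit time at the aligned state, for positive couplings. The middle column is the lower bound of Eq.~\eqref{eq:old}. The last column is the exact rate of Eq.~\eqref{eq:D}.}
\label{tab:rates}
\begin{tabular}{lcc}
\toprule
network&\(\Xi/t\)&\(n\kappa\)\\
\midrule
bond, Eq.~\eqref{eq:bond}&\(J\)&\(J\)\\
two spins&\(J_{12}+J_{21}\)&\(2(J_{12}+J_{21})\)\\
ring, \(n\) even&\(n(J_R+J_L)\)&\(2n(J_R+J_L)\)\\
star&\((n-1)(J+J')\)&\(n[(n-1)J+J']\)\\
\bottomrule
\end{tabular}
\end{table}

\textit{Directed XY networks.---}
At the aligned state of Eq.~\eqref{eq:XY}, \(-D\bm F\) is the directed graph Laplacian, so both rates follow from its spectrum (Table~\ref{tab:rates}). On a ring with couplings \(J_R\) and \(J_L\) to the two neighbors, the real parts of the eigenvalues are \((J_R+J_L)[1-\cos(2\pi m/n)]\). On a star whose hub follows each leaf with strength \(J\), and whose leaves follow the hub with strength \(J'\), the eigenvalues are \(0\), \(J'\) with multiplicity \(n-2\), and \((n-1)J+J'\). The number of qubits needed per unit time is therefore quadratic in the size of the star, where Eq.~\eqref{eq:old} gives only a linear bound.

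The rates can be compared with the simulations of Ref.~\cite{Sarmah2026}. For two spins with \(J_{12}+J_{21}=1.25\), Eq.~\eqref{eq:old} permits \(t_*=1.6\ln N\). Equation~\eqref{eq:main} with \(\gamma\to0\) gives the slope \(0.8\) as \(\alpha\to0\) and \(0.4\) at \(\alpha=1/2\). Reference~\cite{Sarmah2026} anticipated these two values from the relative coordinate and measured \(0.793\) and \(0.387\). Those runs follow particular packets to a fixed threshold without monitoring, a protocol that our theorems do not literally cover.

\textit{Discussion.---}
Four limits of the result should be kept in view. First, it fixes the coefficient of \(\ln N\) at fixed \(n\) and leaves the additive constant undetermined. Second, it assumes a smooth Hamiltonian on the torus, so sharp vision cones must be rounded and the inertial embedding of Ref.~\cite{Shi2026} is not treated. Third, when Eq.~\eqref{eq:cond} fails, a packet may spread over a chaotic attractor before it leaves the mirror. There we have only the conditional upper bound, and the exact lifetime is open. Fourth, the factor \(n\) in Eq.~\eqref{eq:D} arises because all canonical pairs share one \(\hbar\). Encodings that resolve different directions differently, and open-system constructions, are not constrained by it.

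Within these limits, the cost of a quantized mirror embedding depends on one number from the target flow. The terms of \(H\) beyond first order in \(\bm P\), which are free in Eq.~\eqref{eq:mirror}, do not enter Eq.~\eqref{eq:main}. Neither a different smooth mirror Hamiltonian nor a squeezed, entangled, or non-Gaussian preparation can lengthen the lifetime at leading order.

\clearpage
\onecolumngrid
\appendix
\section*{Supplemental Material for ``The Fastest Contraction Rate Fixes the Quantum Lifetime of Mirror Embeddings of Nonreciprocal Dynamics''}

\section{Semiclassical calculus on the torus}

Throughout, \(N\to\infty\) at fixed \(n\). Except in the proof of Theorem 3, all times are \(O(\ln N)\). We write \(A\lesssim B\) or \(A=\tO(B)\) for \(\|A\|\le N^{o(1)}B\), so constants and powers of \(\ln N\) are absorbed. The letter \(c\) denotes a positive constant, and \(O(N^{-\infty})\) means smaller than every power of \(1/N\). The Hamiltonian flow is \(\Phi^t\), with \(\Phi=\Phi^1\). We fix a smooth nonincreasing function \(f\) equal to 1 on \([0,1]\) and to 0 on \([2,\infty)\). Mixed states are handled by purification, which leaves all operator estimates unchanged.

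Let \(s,p\le1\) be scales with \(\hb=\hbar/(sp)\le N^{-c}\). Write \(a\in\cS(s,p)\) if, for all multi-indices,
\begin{equation}
 |\partial_Q^\mu\partial_P^\nu a|\lesssim s^{-|\mu|}p^{-|\nu|}.
\end{equation}
Rescaling \(\bm Q\) by \(s\) and \(\bm P\) by \(p\) gives the standard Weyl calculus on \(\mathbb R^n\) with Planck constant \(\hb\). A Weyl operator with periodic symbol is a direct integral of torus quantizations that depend continuously on the Bloch angles \cite{Bouzouina1996}. Norm bounds and operator inequalities therefore pass to the torus. For \(a,b\in\cS(s,p)\), the Calder\'on--Vaillancourt theorem, the sharp G\aa rding inequality, and the composition theorem \cite{Zworski2012} give the following two facts.

(C1) \(\|\Op a\|\lesssim1\). If \(a\ge0\), then \(\Op a\succeq-\tO(\hb)\).

(C2) The \(k\)th term of the Moyal expansion of \(\Op a\,\Op b\), and the remainder starting at that term, have symbols in \(\hb^k\cS(s,p)\). In particular,
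\begin{equation}
 \Op a\,\Op b=\Op(ab)+\tO(\hb),\qquad
 \frac{[\Op a,\Op b]}{\ii\hbar}=\Op\{a,b\}+\tO\!\left(\frac{\hb^2}{sp}\right).
\end{equation}
A product of a fixed number of such operators is \(O(N^{-\infty})\) if their supports have no common point.

Multiplication by \(V_i\) or \(U_i\) shifts the argument of a Weyl symbol by exactly \(\hbar/2\). This gives a third fact, valid with the factors in either order.

(C3) \(\Op[a(\e^{\ii P_i}-1)]=(\Op a)(V_i-1)+\tO(\hbar/s)\), and \(\Op[a(\e^{\ii Q_i}-\omega)]=(\Op a)(U_i-\omega)+\tO(\hbar/p)\) for any constant \(\omega\).

We also need Egorov's theorem for one time step, including for symbols that are much narrower than \(\sqrt\hbar\) in \(\bm P\). Symbol classes adapted in this way to invariant Lagrangian structures were developed in Ref.~\cite{DyatlovZahl2016}.

(C4) Suppose either that \(s=p\), or that \(H\) satisfies Eq.~\eqref{eq:mirror}, \(p\le s\), and \(|\bm P|\lesssim p\) on \(\supp a\). Then for \(|t|\le1\),
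\begin{equation}
 \e^{-\ii\hat Ht/\hbar}(\Op a)\,\e^{\ii\hat Ht/\hbar}=\Op a_t+O(N^{-\infty}),\qquad
 a_t-a\circ\Phi^{-t}\in\hb\,\cS(s,p),\qquad
 \supp a_t\subset\Phi^t(\supp a).
\end{equation}

To prove (C4), note first that composition with \(\Phi^t\) preserves the class. This is clear for \(s=p\). In the second case \(\Phi^t\) preserves \(\bm P=0\), so every pure \(\bm Q\) derivative of its momentum component is \(O(|\bm P|)\). Together with \(p\le s\), this bounds all derivatives of \(\Phi^t\) in the rescaled variables, and it preserves the condition \(|\bm P|\lesssim p\). Next, the corrections to the Poisson bracket in the Heisenberg equation are multiples of
\begin{equation}
 \hbar^{k-1}(\partial_Q^\mu\partial_P^\nu a)(\partial_P^\mu\partial_Q^\nu H),\qquad k=|\mu|+|\nu|\ge3 .
\end{equation}
Each lies in \(\hb^{k-1}s^{k-1-|\mu|}p^{k-1-|\nu|}\cS(s,p)\). This is contained in \(\hb^{k-1}\cS(s,p)\) if \(s=p\), or if \(p\le s\) and \(\mu\ne0\). For \(\mu=0\) the missing factor \(p\) is supplied by \(\partial_Q^\nu H=O(|\bm P|)\). Solving the transport equations order by order in \(\hb\) gives symbols supported in \(\Phi^t(\supp a)\). Duhamel's formula and (C1) bound the remainder by an arbitrary power of \(\hb\).

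\section{Regular trajectories and triangular frames}

Let \(z_t\) be a trajectory of a smooth Hamiltonian with \(n\) degrees of freedom. A \emph{triangular frame with exponent} \(\kappa>0\) is a family of complex coordinates \(w=G_t(z-z_t)\), with \(\|G_t^{\pm1}\|\lesssim1\), in which the linearized flow is
\begin{equation}
 \dot w=(D+\cN_t)w,\qquad D=\operatorname{diag}(d_1,\dots,d_{2n}),\qquad \operatorname{Re}d_{2n}=\kappa .
 \label{eq:frame}
\end{equation}
Here \(D\) is constant in time and bounded, and \(\cN_t\) is strictly upper triangular with \(\|\cN_t\|\lesssim1\).

A regular mirror trajectory \(z_t=(\bm Q(t),0)\) has such a frame. Choose a basis \(\bm e_1,\dots,\bm e_n\) that realizes the Lyapunov exponents, and put
\begin{equation}
 \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad
 E_t=M_t\,(\bm e_1,\dots,\bm e_n)\,\e^{-\Lambda t}.
\end{equation}
The columns of \(E_t\) have norm at most \(\e^{o(t)}\), and regularity gives \(|\det E_t|=\e^{o(t)}\). Cramer's rule then gives \(\|E_t^{\pm1}\|\le\e^{o(t)}\lesssim1\). With \(\delta\bm Q=\bm Q-\bm Q(t)\), define
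\begin{equation}
 \bm y=E_t^{-1}\delta\bm Q,\qquad \bm x=E_t^T\bm P .
\end{equation}
Since \(\dot E_t=(D\bm F)E_t-E_t\Lambda\), Hamilton's equations and Eq.~\eqref{eq:mirror} give
\begin{equation}
 \dot{\bm y}=\Lambda\bm y+E_t^{-1}B_tE_t^{-T}\bm x+\tO(|\bm y|^2+|\bm x|^2),\qquad
 \dot{\bm x}=-\Lambda\bm x+\tO\big(|\bm x|(|\bm y|+|\bm x|)\big),
 \label{eq:yx}
\end{equation}
where \(B_t=\partial_P^2H(z_t)\). Thus \(w=(\bm y,\bm x)\) is a triangular frame with \(d_{2n}=-\lambda_n=\kappa\).

At an equilibrium of any Hamiltonian, the Schur decomposition of the linearized flow gives a constant unitary frame. Any eigenvalue may be placed last.

\section{A nonlinear conserved momentum}

The next lemma is a finite-time normal-form construction. Each equation is integrated forward or backward in time according to its growth rate, as in the Lyapunov--Perron method.

\emph{Lemma 1.} Let \(z_t\), \(0\le t\le T\), have a triangular frame with exponent \(\kappa\), and fix an integer \(m\ge1\). There is a real polynomial \(u_t\) in \(z-z_t\), of degree at most \(m\) and without constant term, such that:

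(i) its coefficients are \(\lesssim\e^{-\kappa t}\);

(ii) \(\partial_tu_t+\{u_t,H\}\) vanishes at \(z_t\) together with its derivatives up to order \(m\);

(iii) the linear part \(\ell\) of \(u_0\) has norm one.

\noindent For a regular mirror trajectory, \(u_t\) vanishes on \(\bm P=0\), and \(\ell=\bm e\cdot\bm P\) for a unit vector \(\bm e\).

\emph{Proof.} The full equation of motion is Eq.~\eqref{eq:frame} plus terms of degree at least two, whose Taylor coefficients are \(\lesssim1\). Write \(u=\sum_{1\le|\mu|\le m}c_\mu(t)w^\mu\). Order the monomials by degree, and within a degree by \(\sum_ii\mu_i\). The nonlinear terms raise the degree, and \(\cN_t\) replaces a factor \(w_i\) by \(w_j\) with \(j>i\). Condition (ii) therefore becomes
\begin{equation}
 \dot c_\mu+(\mu\cdot d)\,c_\mu+g_\mu=0,
\end{equation}
where \(g_\mu\) is a linear combination of earlier \(c_\nu\) with coefficients \(\lesssim1\). In degree one we take the solution \(c_0\e^{-d_{2n}t}w_{2n}\). For \(|\mu|\ge2\) we take
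\begin{equation}
 c_\mu(t)=-\int_{t_\mu}^t\e^{-(\mu\cdot d)(t-t')}g_\mu(t')\,\dd t',\qquad
 t_\mu=\begin{cases}0,&\operatorname{Re}\mu\cdot d\ge\kappa,\\T,&\operatorname{Re}\mu\cdot d<\kappa .\end{cases}
\end{equation}
In both cases \(|\e^{-(\mu\cdot d)(t-t')}|\,\e^{-\kappa t'}\le\e^{-\kappa t}\) on the interval of integration. Hence \(|g_\mu|\lesssim\e^{-\kappa t}\) implies \(|c_\mu|\lesssim T\e^{-\kappa t}\lesssim\e^{-\kappa t}\), and (i) follows by induction over the finitely many monomials. A resonance costs only the factor \(T\).

The real part of \(u\) also satisfies (i) and (ii). Because \(\|G_0^{-1}\|\lesssim1\), some \(c_0\) with \(|c_0|\lesssim1\) gives (iii). In the mirror case the first term is a multiple of \(x_n\), and \(\dot{\bm x}\) vanishes at \(\bm x=0\). Every monomial generated by the recursion therefore contains a factor \(x_i\). \hfill\(\square\)

\section{Uncertainty bound for the confined propagator}

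Quantized defining functions of stable and unstable manifolds were used in Refs.~\cite{Wunsch2011,Dyatlov2016} to bound resonance widths at normally hyperbolic trapped sets. We apply that idea to \(u_t\), which singles out the fastest direction.

In the setting of Lemma 1, let \(r=N^{-\beta}\) with \(0<\beta<1/2\), and let \(T\) be an integer. Let \(\chi_j\in\cS(r,r)\) take values in \([0,1]\) and be supported within \(3r\) of \(z_j\). Put
\begin{equation}
 X_j=\Op\chi_j,\qquad \cW=X_T\,\cU\,X_{T-1}\,\cU\cdots X_1\,\cU .
\end{equation}
By (C1), every partial product has norm at most \(1+o(1)\). Choose \(m\) with \(r^{m+2}\le\hbar\). Let \(v\) be a real linear function of \(z-z_0\), of norm one, with \(\{\ell,v\}=1\). In the mirror case \(v=-\bm e\cdot\delta\bm Q\). Define
\begin{equation}
 f_j=f\!\left(\frac{|z-z_j|}{Lr}\right),\qquad \hat u_j=\Op(u_jf_j),\qquad \hat v=\Op(vf_0).
\end{equation}
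The constant \(L\) is so large that \(f_j=1\) near both \(\supp\chi_j\) and \(\Phi^{-1}(\supp\chi_{j+1})\). Then \(u_jf_j\in r\e^{-\kappa j}\cS(r,r)\) and \(vf_0\in r\,\cS(r,r)\).

\emph{Lemma 2.} If \(\|\psi\|,\|\psi'\|\lesssim1\) and \(\|\hat v\psi\|\lesssim\sigma\), then
\begin{equation}
 |\langle\psi',\cW\psi\rangle|^2\lesssim
 \frac{\sigma}{\hbar}\|\hat u_T\psi'\|+\frac\sigma r+r+\frac{\hbar}{r^2}+\frac{\hbar}{\sigma r}.
 \label{eq:lemma2}
\end{equation}

\emph{Proof.} By Lemma 1, the function \(u_j\circ\Phi^{-1}-u_{j+1}\) vanishes to order \(m\) at \(z_{j+1}\), and its derivatives are \(\lesssim1\). Its product with \(\chi_{j+1}\) thus lies in \(r^{m+1}\cS(r,r)\). Using (C4) and (C2) with \(\hb=\hbar/r^2\),
\begin{equation}
 \hat u_j\,\cU^\dagger X_{j+1}
 =\cU^\dagger\Op[(u_j\circ\Phi^{-1})\chi_{j+1}]+\tO(\hbar/r)
 =\cU^\dagger X_{j+1}\hat u_{j+1}+\tO(\hbar/r).
\end{equation}
Iterating over \(j\), we find that \(\phi=\cW^\dagger\psi'\) satisfies
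\begin{equation}
 \|\hat u_0\phi\|\lesssim\|\hat u_T\psi'\|+\hbar/r .
 \label{eq:uphi}
\end{equation}

Let \(Y=[\hat u_0,\hat v]/(\ii\hbar)\). Its leading symbol lies in \(\cS(r,r)\) and equals \(\{u_0,v\}\) on \(\Phi^{-1}(\supp\chi_1)\). The polynomial \(\{u_0,v\}-1\) vanishes at \(z_0\), and the leftmost factor of \(\cW^\dagger\) is \(\cU^\dagger X_1\). So (C2) and (C4) give
\begin{equation}
 \|(Y-1)\phi\|\lesssim r+\hbar/r^2,\qquad \|[Y,\hat v]\|\lesssim\hbar/r .
 \label{eq:Y}
\end{equation}

For real \(k\) one has the exact identity
\begin{equation}
 [\hat u_0,\e^{\ii k\hat v/\sigma}]=-\frac{\hbar k}{\sigma}\int_0^1\e^{\ii\theta k\hat v/\sigma}\,Y\,\e^{\ii(1-\theta)k\hat v/\sigma}\,\dd\theta .
\end{equation}
Moving \(Y\) to the right changes the integral by at most \(|k|\,\|[Y,\hat v]\|/\sigma\). Now use \(\arctan\xi=\int_0^\infty\e^{-k}k^{-1}\sin k\xi\,\dd k\) and \((1+\xi^2)^{-1}=\int_0^\infty\e^{-k}\cos k\xi\,\dd k\). With \(R=(1+\hat v^2/\sigma^2)^{-1}\), they give
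\begin{equation}
 [\hat u_0,\arctan(\hat v/\sigma)]=\frac{\ii\hbar}{\sigma}(RY+Z),\qquad \|Z\|\le\frac{\|[Y,\hat v]\|}{\sigma}.
\end{equation}
The expectation of the left side in \(\phi\) has modulus at most \(\pi\|\hat u_0\phi\|\|\phi\|\). Therefore
\begin{equation}
 \langle\phi,R\phi\rangle\lesssim\frac\sigma\hbar\|\hat u_0\phi\|+\|(Y-1)\phi\|+\frac{\|[Y,\hat v]\|}{\sigma}.
\end{equation}
Finally, the Cauchy--Schwarz inequality gives \(|\langle\phi,\psi\rangle|^2\le\langle\phi,R\phi\rangle\langle\psi,R^{-1}\psi\rangle\), and the last factor is \(\lesssim1\) by assumption. Equations~\eqref{eq:uphi} and \eqref{eq:Y} complete the proof. \hfill\(\square\)

The confined and unitary evolutions are related by
\begin{equation}
 \|\psi(T)-\cW\psi(0)\|^2\le\sum_{j=1}^T\langle1-X_j\rangle_{\psi(j)}+o(1).
 \label{eq:compare}
\end{equation}
This does not use the support condition on \(\chi_j\). To see it, truncate the spectrum of each \(X_j\) to \([0,1]\), which by (C1) changes both sides by \(o(1)\). The difference \(\xi_j\) of the two evolutions obeys \(\xi_j=X_j\cU\xi_{j-1}+(1-X_j)\psi(j)\). For \(0\preceq X\preceq1\), convexity in the eigenbasis of \(X\) gives \(\|Xa+(1-X)b\|^2\le\langle a,Xa\rangle+\langle b,(1-X)b\rangle\). Hence \(\|\xi_j\|^2\le\|\xi_{j-1}\|^2+\langle1-X_j\rangle_{\psi(j)}\).

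\section{Upper bound in Theorem 1}

Put \(\tau_*=(1-\alpha-\gamma)/\kappa\). Suppose that for some \(\tau>\tau_*\) and arbitrarily large \(N\) a state satisfies Eq.~\eqref{eq:life} with \(T=\lfloor\tau\ln N\rfloor\). We derive a contradiction. By Eq.~\eqref{eq:cond}, after decreasing \(\tau\) toward \(\tau_*\) we can choose \(\beta,\eta,\alpha_0>0\) with
\begin{equation}
 \beta+(\lambda+\eta)\tau<\alpha_0<\min(\alpha,\gamma)<\tfrac12 .
\end{equation}

The first step is to show that the state stays near \(\bm Q(t)\). Let \(s_t=N^{-\alpha_0}\e^{(\lambda+\eta)t}\) and \(a_t(\bm Q)=f(|\bm y|/s_t)\), so that \(a_t\in\cS(s_0,1)\). Along the target flow, Eq.~\eqref{eq:yx} with \(\bm x=0\) gives
\begin{equation}
 \frac{\dd}{\dd t}\ln\frac{|\bm y|}{s_t}\le-\eta+\tO(s_t)<0\qquad\text{for }s_t\le|\bm y|\le2s_t .
\end{equation}
Hence \(\partial_ta_t+\bm F\cdot\nabla a_t\ge0\). This is a function of \(\bm Q\) alone, so its quantization is nonnegative. The rest of \(\{a_t,H\}\) is \(\nabla a_t\cdot(\partial_{\bm P}H-\bm F)\). The smooth function \(\partial_{\bm P}H-\bm F\) vanishes on \(\bm P=0\), so this term has the form \(\sum_ig_i(\e^{\ii P_i}-1)\) with \(g_i\in s_0^{-1}\cS(s_0,1)\). By (C2) and (C3),
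\begin{equation}
 \frac{\dd}{\dd t}\langle\Op a_t\rangle_{\psi(t)}\ge-\tO\!\left(\frac{\epsilon}{s_0}+\frac{\hbar}{s_0^2}\right)\ge-N^{-c}.
\end{equation}
Chebyshev's inequality gives \(\langle\Op a_0\rangle\ge1-\tO(\sigma^2/s_0^2)\). Thus \(\langle\Op a_t\rangle\ge1-N^{-c}\) on \([0,T]\). On the support of \(a_t\) we have \(|\delta\bm Q|\lesssim s_T\), which is smaller than \(r=N^{-\beta}\) by a power of \(N\). Therefore
\begin{equation}
 \operatorname{Prob}_t(|\delta\bm Q|>r)\le N^{-c},\qquad
 \operatorname{Prob}_t(|\bm P|>r)\lesssim\epsilon^2/r^2\le N^{-c}.
 \label{eq:prob}
\end{equation}
If instead of Eq.~\eqref{eq:cond} one assumes \(\Delta_Q(t)\le N^{-c'}\), then Eq.~\eqref{eq:prob} follows directly from Chebyshev's inequality for any \(0<\beta<\min(\alpha,\gamma,c')\). The rest of the proof is the same in both cases.

Take \(\chi_j=f(|\delta\bm Q|/r)f(|\bm P|/r)\) at time \(j\). Then \(1-\chi_j\le[1-f(|\delta\bm Q|/r)]+[1-f(|\bm P|/r)]\), so (C1) and Eq.~\eqref{eq:prob} give \(\langle1-X_j\rangle_{\psi(j)}\le N^{-c}\). By Eq.~\eqref{eq:compare},
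\begin{equation}
 \langle\psi(T),\cW\psi(0)\rangle\to1 .
 \label{eq:toone}
\end{equation}

Since \(u_T\) vanishes on the mirror, \(u_Tf_T=\sum_ig_i(\e^{\ii P_i}-1)\) with \(g_i\in\e^{-\kappa T}\cS(r,r)\). Likewise \(vf_0=\sum_ig_i'(\e^{\ii Q_i}-\e^{\ii Q_i(0)})\) with \(g_i'\in\cS(r,r)\). Both \(\alpha+\beta\) and \(\gamma+\beta\) are below one, so \(\hbar/r\) is smaller than \(\sigma\) and \(\epsilon\) by a power of \(N\). Then (C3) gives
\begin{equation}
 \|\hat u_T\psi(T)\|\lesssim\epsilon\,\e^{-\kappa T},\qquad \|\hat v\psi(0)\|\lesssim\sigma .
\end{equation}
The last four terms of Eq.~\eqref{eq:lemma2} are negative powers of \(N\). Lemma 2 therefore yields
\begin{equation}
 |\langle\psi(T),\cW\psi(0)\rangle|^2\lesssim\frac{\sigma\epsilon}{\hbar}\,\e^{-\kappa T}+N^{-c}
 \lesssim N^{-\kappa(\tau-\tau_*)}+N^{-c}\to0,
\end{equation}
which contradicts Eq.~\eqref{eq:toone}.

\section{Packets that attain the bound}

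Fix \(\tau<\tau_*\), and let \(0\le t\le\tau\ln N+1\). Take \(\psi(0)\propto g(\delta\bm Q/\sigma)\) on the position grid, where \(g\ne0\) is smooth, real, and supported in the unit ball. Then \(\Delta_Q(0)\le\sigma\). Define
\begin{equation}
 s_t=N^\eta(\sigma+\epsilon)\,\e^{(\lambda+\eta)t},\qquad
 p_t=N^\eta\frac\hbar\sigma\,\e^{(\kappa+\eta)t},\qquad
 \varrho_t=\max\left(\frac{|\bm y|}{s_t},\frac{|\bm x|}{p_t}\right).
\end{equation}
Because \(\kappa\tau<1-\alpha-\gamma\) and \(\lambda\tau<\min(\alpha,\gamma)\), a small fixed \(\eta>0\) ensures
\begin{equation}
 p_t\le N^{-\eta}\epsilon\le N^{-2\eta}s_t,\qquad s_t\le N^{-\eta},\qquad \frac{\hbar}{s_tp_t}\le N^{-2\eta}.
 \label{eq:scales}
\end{equation}

Classically the box \(\varrho_t\le1\) traps orbits. Inside it, Eq.~\eqref{eq:yx} gives
\begin{align}
 \frac{\dd}{\dd t}\ln\frac{|\bm y|}{s_t}&\le-\eta+\tO(s_t+p_t/s_t)\le-\frac\eta2&&\text{if }|\bm y|\ge s_t/2,\\
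 \frac{\dd}{\dd t}\ln\frac{|\bm x|}{p_t}&\le-\eta+\tO(s_t)\le-\frac\eta2&&\text{if }|\bm x|\ge p_t/2 .
\end{align}
So \(\Phi\) maps \(\{\varrho_j\le1\}\) into \(\{\varrho_{j+1}\le\e^{-\eta/2}\}\). Choose cutoffs \(b_j\in\cS(s_j,p_j)\) with values in \([0,1]\), supported in \(\{\varrho_j\le1\}\) and equal to one on \(\{\varrho_j\le\e^{-\eta/4}\}\). Equation~\eqref{eq:scales} allows the second case of (C4). With (C2) it gives
\begin{equation}
 (1-\Op b_{j+1})\,\cU\,\Op b_j=O(N^{-\infty}).
 \label{eq:nested}
\end{equation}

The initial state lies in the first box. Since \(V_i\) shifts the grid by \(\hbar\ll\sigma\), finite differences obey \(\|(V_i-1)^k\psi(0)\|\le C_k(\hbar/\sigma)^k\) for every \(k\). With \(p'=N^{\eta/2}\hbar/\sigma\), it follows that
\begin{equation}
 \psi(0)=\Op f(|\delta\bm Q|/\sigma)\,\Op f(|\bm P|/p')\,\psi(0)+O(N^{-\infty}).
\end{equation}
These two symbols and \(1-b_0\) belong to \(\cS(\sigma,p')\) and have no common support. By (C2), \((1-\Op b_0)\psi(0)=O(N^{-\infty})\).

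We have \(\|1-\Op b_j\|\le1+N^{-c}\), and there are \(O(\ln N)\) steps. Induction with Eq.~\eqref{eq:nested} thus gives \(\psi(j)=(\Op b_j)\psi(j)+O(N^{-\infty})\) for all \(j\). One more use of (C4) covers fractional times, so \(\psi(t)=(\Op a)\psi(t)+O(N^{-\infty})\) for some \(a\in\cS(s_t,p_t)\) supported in \(\{\varrho_t\le1\}\). Then (C3) and (C1) give
\begin{equation}
 \Delta_P(t)\lesssim p_t\le N^{-\eta}\epsilon,\qquad \Delta_Q(t)\lesssim s_t\le N^{-\eta}.
\end{equation}
Hence \(t_*\ge\tau\ln N\) for large \(N\). This completes the proof of Theorem 1.

\section{Monitored tube of fixed size}

We now prove Theorem 2. A stable locked state is regular with \(\lambda=0\). If \(\kappa\tau<1\), choose \(\alpha=\gamma>0\) with \(\kappa\tau<1-2\alpha\) and take the packet of the preceding section. Its boxes lie in the region where \(\chi=1\), so \(X\psi(j)=\psi(j)+O(N^{-\infty})\). Since \(\|X\|\le1+O(\hbar)\), we get \(S_N\to1\). It remains to treat \(\kappa\tau>1+\delta\).

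\subsection{Removing the rotation}

In the rotation-invariant case use the canonical coordinates
\begin{equation}
 q_i=Q_i-Q_n,\quad p_i=P_i\quad(i<n),\qquad \theta=Q_n,\quad K=\sum_{i=1}^nP_i .
\end{equation}
This change is linear, integral, and unimodular, so it preserves the torus and the Weyl rule. Neither \(H\) nor \(\chi\) depends on \(\theta\). Both \(\hat H\) and \(X\) therefore commute with \(\e^{\ii\hat K}=V_1\cdots V_n\). On each eigenspace they are the Weyl quantizations of the same symbols, with \(K\) frozen, on the torus of \((\bm q,\bm p)\). It suffices to bound \((X\cU)^T\) in each sector, uniformly in \(K\). For a fixed point without symmetry there is one sector and \(K\) is absent.

At \(K=0\) the locked state is an equilibrium of the reduced system. Its eigenvalues are the nonzero eigenvalues of \(D\bm F\) and their negatives, so it is hyperbolic. For small \(K\) it continues to a hyperbolic equilibrium \(z_K\), and the largest real part \(\kappa_K\) of an eigenvalue tends to \(\kappa\) as \(K\to0\). Choose a rotation-invariant neighborhood \(\cO\) of \(\mathcal A\) so small that two properties hold in every sector that meets it.

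(a) \(\kappa_K\ge\kappa/(1+\delta)\).

(b) If \(\Phi^j(z)\in\cO\) for all integers \(|j|\le T_1\), then \(|z-z_K|\le C_1\e^{-c_1T_1}\), with \(C_1,c_1>0\) independent of \(K\) and \(T_1\).

\noindent Property (b) is the usual cone estimate. Whichever of the stable and unstable components of \(z-z_K\) is larger grows exponentially in one direction of time, for as long as the orbit remains in \(\cO\). Sectors that miss \(\cO\) have \(X=0\).

\subsection{Shrinking the tube}

Let \(T=\lfloor\tau\ln N\rfloor\), \(T_1=\lfloor\eta\ln N\rfloor\), \(\sigma=N^{-c_1\eta/2}\), and \(r=\sigma^{1/2}\), with \(\eta>0\) small. For symbols \(a_0,\dots,a_{2T_1}\in\cS(\sigma,\sigma)\) with values in \([0,1]\),
\begin{equation}
 (\Op a_{2T_1})\,\cU\cdots\cU\,(\Op a_0)=\cU^{2T_1}\Op\Big[\prod_{j=0}^{2T_1}a_j\circ\Phi^j\Big]+O(N^{-1/2}).
 \label{eq:block}
\end{equation}
Indeed, the derivatives of \(\Phi^j\) of order \(k\) are at most \(C_k\e^{Ckj}\), with \(C\) depending only on \(H\). All partial products therefore lie in \(\cS(N^{-C'\eta},N^{-C'\eta})\), with \(C'\) independent of \(\eta\). Each of the \(O(\ln N)\) uses of (C2) and (C4) costs \(\tO(N^{2C'\eta-1})\), which proves Eq.~\eqref{eq:block} for small \(\eta\).

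In \((X\cU)^T\), replace the symbol \(\chi\) at time \(T_1+1\) by \(\chi_\sigma=\chi f(|z-z_K|/\sigma)\). At the times \(T_1+2,\dots,T-T_1\), replace it by \(\chi f(|z-z_K|/r)\). Make these replacements one at a time. Each difference contains a block of the form \eqref{eq:block} whose symbols are all supported in \(\cO\) and whose central symbol vanishes for \(|z-z_K|\le\sigma\). By (b) the product symbol of that block is zero. The total change is therefore \(O(TN^{-1/2})\), and
\begin{equation}
 \|(X\cU)^T\|\le(1+o(1))\,\|\cW\Op\chi_\sigma\|+o(1).
\end{equation}
Here \(\cW\) is a confined propagator about \(z_K\) with \(T'=T-2T_1-1\) steps.

Apply Lemma 2 in the Schur frame with exponent \(\kappa_K\). Its constants are uniform in \(K\), because the frame is unitary and the reduced Hamiltonians have uniformly bounded derivatives. By (C1) and (C2), \(\|\hat v\Op\chi_\sigma\|\lesssim\sigma\) for small \(\eta\), and \(\|\hat u_{T'}\|\lesssim\e^{-\kappa_KT'}\). Therefore
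\begin{equation}
 \|\cW\Op\chi_\sigma\|^2\lesssim N^{1-\kappa_K(\tau-2\eta)}+N^{-c}.
\end{equation}
By (a) this tends to zero when \(\kappa\tau>1+\delta\) and \(\eta\) is small, which proves Eq.~\eqref{eq:monitored}. The statement about unmonitored states follows from Eq.~\eqref{eq:compare} with \(X_j=X\), since its left side then tends to one.

\section{States of the one-way bond with infinite lifetime}

We finally prove Theorem 3. In this section constants are independent of \(N\), and \(\asymp\) denotes equality up to such constants. Let \(|k\rangle\), \(0\le k<N\), be the momentum basis, so that \(V|k\rangle=\e^{\ii\hbar k}|k\rangle\) and \(U|k\rangle=|k+1\rangle\) for \(k\le N-2\). The Weyl rule applied to Eq.~\eqref{eq:bond} gives a matrix with zero diagonal and
\begin{equation}
 \langle k+1|\hat H|k\rangle=\frac J2\big(\e^{\ii\hbar(k+1/2)}-1\big)=\ii J\e^{\ii\hbar(2k+1)/4}s_{k+1/2},\qquad s_x=\sin\frac{\pi x}{N}.
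\end{equation}
Write \(\psi=\sum_kc_k\e^{\ii\hbar k^2/4}|k\rangle\). In this gauge, for \(1\le k\le N-2\),
\begin{equation}
 (\hat Hc)_k=\ii J\,(s_{k-1/2}c_{k-1}-s_{k+1/2}c_{k+1}),
 \label{eq:jacobi}
\end{equation}
and \(\Delta_P^2=4\sum_ks_k^2|c_k|^2\). We bound \(\Delta_P\) in terms of the conserved quantity \(\nu=\|\hat H\psi\|/(J\hbar)\), and then construct a localized state with small \(\nu\).

\subsection{Small energy implies small mirror width}

Every normalized state satisfies
\begin{equation}
 \Delta_P^2\le C\left(\frac1{\ln N}+\nu^2\ln N\right).
 \label{eq:energy}
\end{equation}
To prove this, define \(w_1=s_1^{1/2}\), \(w_2=s_2^{1/2}\), and \(w_{k+1}/w_{k-1}=s_{k+1/2}/s_{k-1/2}\) for \(2\le k\le N-2\). The third derivative of \(\ln s_x\) is \(O[\min(x,N-x)^{-3}]\), so
\begin{equation}
 \ln\frac{s_{k+1/2}}{s_{k-1/2}}-\frac12\ln\frac{s_{k+1}}{s_{k-1}}=O[\min(k,N-k)^{-3}].
\end{equation}
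These errors are summable, and hence \(w_k^2\asymp s_k\) for \(1\le k\le N-1\). With \(y_k=w_kc_k\), Eq.~\eqref{eq:jacobi} becomes \((\hat Hc)_k=\ii J(s_{k+1/2}/w_{k+1})(y_{k-1}-y_{k+1})\) for \(2\le k\le N-2\). It follows that
\begin{equation}
 \sum_{k=2}^{N-2}s_k|y_{k+1}-y_{k-1}|^2\le\frac{C\nu^2}{N^2},\qquad
 \sum_{k=1}^{N-1}\frac{|y_k|^2}{s_k}\le C .
\end{equation}
On the even indices and on the odd indices separately, \(\sum_ks_k^{-1}\asymp N\ln N\). The second inequality then gives \(\min|y_k|^2\le C/(N\ln N)\) in each class. The first, with the Cauchy--Schwarz inequality, gives \(|y_k-y_l|^2\le C\nu^2(\ln N)/N\) within each class. Finally,
\begin{equation}
 \Delta_P^2\le C\sum_{k=1}^{N-1}s_k|y_k|^2\le CN\max_k|y_k|^2,
\end{equation}
which proves Eq.~\eqref{eq:energy}.

\subsection{A localized state of small energy}

Choose \(\alpha<\alpha'<1/2\) and a smooth real function \(g\ne0\) with compact support in \((\alpha',1-\alpha')\). Set \(c_0=0\) and, for \(k\ge1\),
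\begin{equation}
 c_k=\zeta\,s_k^{-1/2}g_k,\qquad g_k=g\!\left(\frac{\ln k}{\ln N}\right).
\end{equation}
Normalization gives \(\zeta^2\asymp1/(N\ln N)\). Only indices between \(N^{\alpha'}\) and \(N^{1-\alpha'}\) contribute below. There \(s_{k\pm1/2}^2=s_ks_{k\pm1}[1+O(k^{-2})]\) and \(g_{k+1}-g_{k-1}=O[1/(k\ln N)]\). Equation~\eqref{eq:jacobi} gives
\begin{equation}
 |(\hat Hc)_k|\le\frac{CJ\zeta\,(k/N)^{1/2}}{k\ln N},\qquad\text{so}\qquad
 \|\hat H\psi\|^2\le\frac{CJ^2}{N^2\ln^2N}.
\end{equation}
Thus \(\nu\le C/\ln N\) at all times, and Eq.~\eqref{eq:energy} gives \(\Delta_P(t)^2\le C/\ln N\).

The \(k\)th component of \((U-1)\psi\) has modulus at most
\begin{equation}
 |c_{k-1}-c_k|+\hbar k|c_k|\le C\zeta s_k^{-1/2}\left(\frac1k+\frac kN\right)\le C\zeta s_k^{-1/2}N^{-\alpha'}.
\end{equation}
Summing the squares gives \(\Delta_Q(0)\le CN^{-\alpha'}\le N^{-\alpha}\) for large \(N\). This proves Eq.~\eqref{eq:forever}.

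\section{Data}

All results are analytic. The two measured slopes quoted in the Letter are taken from Ref.~\cite{Sarmah2026}.

\end{document}
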